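\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf Ricci-flat Cone Metrics on the Moduli Spaces of SQCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The classical moduli spaces of SQCD are known to be Calabi--Yau in the
algebraic sense: they are Gorenstein. We prove that they carry Ricci-flat K\"ahler
cone metrics, for the $SO$, $Sp$, $SU$ and $U$ gauge groups and all numbers of
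colours and flavours. The character expansion turns K-polystability into an
inequality for a Laguerre eigenvalue gas, which we establish at every finite rank.
A second argument gives such a metric for any semisimple gauge group and any choice
of matter representations, once the numbers of flavours exceed an explicit bound.
Some restriction is necessary: the moduli space of $G_2$ SQCD with four flavours is
Gorenstein but K-unstable. As a by-product, the projective varieties of square,
symmetric and antisymmetric matrices of bounded rank are all K\"ahler--Einstein.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Hanany and Mekareeya \cite{HM}, extending the study of the $SU(N_c)$ theory in
\cite{Gray}, gave the character expansion of the Hilbert series of $SO(N_c)$ and
$Sp(N_c)$ SQCD and showed that the classical moduli space is an affine Calabi--Yau
cone. These Hilbert series have since been evaluated in determinantal form and
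analysed asymptotically \cite{CM,BCM,JJK}. The term Calabi--Yau is used in
\cite{HM,Gray} to mean Gorenstein, that is, having a holomorphic volume form. For a
cone this is strictly weaker than having a Ricci-flat K\"ahler cone metric
\cite{GMSY}. The missing condition is K-polystability \cite{CS18,CS19,LWX,Li},
which was brought to the study of chiral rings in \cite{CXY}.

In this paper we prove that the metric exists. Two lines of earlier work come
closest. Bao, He and Xiao \cite{BHX} examined Futaki invariants of chiral rings,
including those of SQCD, for test symmetries that charge individual generators.
Delcroix \cite{Del} and Nghiem \cite{Ng} reduced K-polystability of spherical
varieties and cones, a class that contains SQCD with a classical gauge group, to a
condition on a barycentre. Our first result amounts to proving that condition for
all $N_c$ and $N_f$. To our knowledge only special cases were known, such as the
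theories of rank one, whose moduli spaces are cones over homogeneous manifolds, and
the determinantal cubic fourfold \cite{Liu}. Our second result concerns general
gauge groups, where the moduli space is usually not spherical and the barycentre
criterion does not apply.

We work throughout with the classical moduli space and a vanishing superpotential.
The results are existence statements. We do not write the metrics explicitly, and we
do not identify them with the kinetic term of the gauge theory. The intermediate
steps are displayed as {\bf Observations}, each of which is proved.

\paragraph{Outline and Key Points:}
\begin{itemize}
\item Section \ref{fut} states the existence criterion that we take from the
literature and expresses the Futaki invariant through the Hilbert series.

\item In Section \ref{so} we show that the moduli space of $SO(N_c)$ SQCD has a
Ricci-flat cone metric for \emph{all} $N_c$ and $N_f$ (Theorem \ref{thmSO}). The
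main step is an inequality for an eigenvalue gas (Observation \ref{gas}).

\item Sections \ref{sp} and \ref{su} do the same for $Sp(N_c)$, $SU(N_c)$ and
$U(N_c)$ (Theorems \ref{thmSp} and \ref{thmSU}).

\item In Section \ref{general} we take \emph{any} connected semisimple gauge group
and \emph{any} irreducible representations, of total dimension $n$. The metric
exists whenever each representation occurs with at least $(n+1)^6$ flavours
(Theorem \ref{thmGen}).

\item Section \ref{geom} gives the scaling dimensions and some volumes, deduces that
determinantal varieties are K\"ahler--Einstein (Observation \ref{det}), and shows
that $G_2$ SQCD with four flavours is obstructed (Theorem \ref{thmG2}).
\end{itemize}

\paragraph{Notation.} In formulae we abbreviate $N=N_c$ and $F=N_f$. All groups are
complexified, and $Sp(N)$ has rank $N$. The chiral ring of gauge invariant
polynomials is $R$, the moduli space is $\CM=\mathrm{Spec}\,R$, and $d=\dim\CM$. The
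flavour group $H$ is a product of general linear groups. We label an irreducible
representation $S_\lambda$ of a general linear group by the row lengths
$\lambda_1\geq\lambda_2\geq\cdots$ of its Young diagram, and put
$|\lambda|=\sum_i\lambda_i$.

\section{Testing for a Metric: the Hilbert Series and the Futaki Invariant}
\label{fut}

The ring $R$ is a normal domain with rational singularities \cite{Boutot}. In all
our theories it is Gorenstein: see \cite{HM,Gray} for $SO$, $Sp$ and $SU$,
\cite{BV} for $U$, and Section \ref{general} for the general case. Thus $\CM$ has a
holomorphic $d$-form $\Omega$ without zeros on its smooth locus. It is unique up to
scale, so it transforms by a character of $H$.

A {\bf dilatation} is a real charge $\xi$ in the centre of $H$ that is positive on
all non-constant homogeneous operators and gives $\Omega$ the charge $d$. A {\bf
Ricci-flat cone metric} with dilatation $\xi$ is given by a locally bounded
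plurisubharmonic function $r^2$ on $\CM$ with the following properties. It is
invariant under the rotations generated by $\xi$ and has degree two under the
rescalings generated by $\xi$. On the smooth locus of $\CM$ it is smooth, and
$i\partial\bar\partial r^2$ is a K\"ahler form with
\begin{equation}
(i\partial\bar\partial r^2)^d=\mathrm{const}\cdot\Omega\wedge\overline\Omega~.
\end{equation}
The smooth part of the link $\{r=1\}$ is then Sasaki--Einstein.

\paragraph{Volumes and averages.} The leading pole of the Hilbert series defines
\begin{equation}
\vol(\xi)=\lim_{\epsilon\to0^+}\epsilon^d\,\Tr_R\,e^{-\epsilon\xi}~.
\end{equation}
This is a smooth positive function of the positive charge $\xi$, homogeneous of
degree $-d$, and the limit can be differentiated \cite{MSY,CS18}. For a charge
$\eta$ we write
\begin{equation}\label{avdef}
\langle\eta\rangle_\epsilon=\frac{\Tr\,\eta\,e^{-\epsilon\xi}}{\Tr\,e^{-\epsilon\xi}}~,
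\qquad
\av{\eta}=\lim_{\epsilon\to0^+}\epsilon\langle\eta\rangle_\epsilon
=-\frac{\ud}{\ud s}\Big|_{s=0}\log\vol(\xi+s\eta)~.
\end{equation}
In particular $\av{\xi}=d$.

\paragraph{Degenerations.} By a {\bf degeneration} we mean an $H$-equivariant special
test configuration. This is a flat affine family over a line with coordinate $\tau$,
equivariant under $H\times\BC^*$. It is identified with $\CM\times\BC^*$ over
$\tau\neq0$, and its central fibre $\CM_0$ is an irreducible normal cone with log
terminal singularities. It is a \emph{product} if it is induced by a one-parameter
group of automorphisms of $\CM$.

A rational function or differential form $\omega$ on $\CM$ pulls back to a function
or fibrewise form on the family. Let $v(\omega)$ be its order of vanishing along
$\CM_0$. On functions $v$ is a valuation, and the ring of $\CM_0$ is the associated
graded ring of $R$, on which $v$ becomes a charge. We use three elementary
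properties.
\begin{itemize}
\item[(V1)] We have $v(\omega\wedge\omega')\geq v(\omega)+v(\omega')$ and
$v(\ud f)\geq v(f)$. The second holds because the fibrewise differential commutes
with multiplication by $\tau$.
\item[(V2)] Each subspace $\{f\in R: v(f)\geq c\}$ is $H$-stable. Hence $v$ is
constant on the non-zero vectors of an irreducible submodule of $R$, and is
determined by its values on highest weight vectors.
\item[(V3)] If $v$ agrees on highest weight vectors with a charge in the centre of
$H$, then by (V2) the filtration is the one defined by that charge, and the
degeneration is a product.
\end{itemize}

The form $\tau^{-v(\Omega)}\Omega$ restricts to the volume form of $\CM_0$, which
therefore has charge $d+s\,v(\Omega)$ under $\xi+sv$. Up to a positive factor, the
{\bf Futaki invariant} \cite{CS19,LWX} is the derivative at $s=0$ of
$\log[(d+s\,v(\Omega))^d\,\vol_{\CM_0}(\xi+sv)]$. By \eqref{avdef} it equals
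\begin{equation}\label{futaki}
\Fut(v)=v(\Omega)-\av{v}~,
\end{equation}
where the average is taken over a homogeneous basis of $R$ adapted to the filtration
by $v$. The analytic input of this paper is the following known result.

\begin{theorem}[Yau--Tian--Donaldson correspondence for cones]\label{ytd}
Let $\CM$ be an affine Gorenstein variety with rational singularities, with an action
of a reductive group $H$ and a dilatation $\xi$. If $\Fut(v)\geq0$ for every
degeneration, with equality only for products, then $\CM$ has a Ricci-flat cone
metric with dilatation $\xi$. If $\Fut(v)<0$ for some degeneration, it has none.
\end{theorem}

\noindent In the first case $(\CM,\xi)$ is called K-polystable, and in the second
K-unstable. For isolated singularities the correspondence is due to Collins and
Sz\'ekelyhidi \cite{CS19}. Existence in general is due to Li \cite{Li}, building on
\cite{HL,BLXZ}, and the equivariant form used here is stated in
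\cite[Section 3]{Ng}. Smoothness on the smooth locus is \cite[Theorem 1.5]{NgReg},
and the obstruction is in \cite[Section 4]{LWX}. When $\xi$ is rational, as in
Sections \ref{so}--\ref{su}, existence also follows from \cite[Theorem 1.1]{Zhuang}
and \cite{LXZ}, applied to the base of the cone.

\section{$SO(N_c)$ SQCD with $N_f$ flavours}\label{so}

Let $N\geq2$. The quarks form an $F\times N$ matrix $Q$, and $H=GL(F)$. The ring $R$
is generated by the mesons $M=QQ^T$ and the baryons, which are the $N\times N$ minors
of $Q$.

\subsection{The Case of $N_f<N_c$}
Here $\CM$ is the vector space of symmetric matrices $M$ \cite{HM}. Its flat metric
is a Ricci-flat cone metric.

\subsection{The Case of $N_f\geq N_c$}
Now $d=NF-\frac12N(N-1)$. We need three pieces of information: the possible $v$, a
lower bound on $v(\Omega)$, and the average $\av{v}$. Together they give, for this
example, the sufficiency of the barycentre condition of \cite{Del,Ng}.

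\paragraph{The character expansion and the possible degenerations.} In terms of row
lengths, the character expansion of \cite{HM} (see \cite{Howe} for the underlying
invariant theory) reads
\begin{equation}\label{charSO}
R=\bigoplus S_{(x_1,\ldots,x_N)}~,\qquad x_1\geq\cdots\geq x_N\geq0~,\quad
x_1\equiv\cdots\equiv x_N \pmod 2~.
\end{equation}
Let $\Delta_k$ be the leading $k\times k$ minor of $M$, with $\Delta_0=1$, and let $B$
be the leading baryon, so that $B^2=\Delta_N$. The highest weight vectors are the
monomials in $\Delta_1,\ldots,\Delta_{N-1},B$. Since $v$ is additive on products, its
value on $S_x$ is a linear function $\sum_l w_lx_l$. In particular
$v(\Delta_k)=2(w_1+\cdots+w_k)$.

The $k\times k$ minors of $M$ span the irreducible module generated by $\Delta_k$, so
by (V2) they all have the same value of $v$. The Desnanot--Jacobi identity writes
$\Delta_{k-1}\Delta_{k+1}$ as a quadratic form in such minors. Hence
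$v(\Delta_{k-1})+v(\Delta_{k+1})\geq2v(\Delta_k)$, that is,
\begin{equation}\label{mono}
w_1\leq w_2\leq\cdots\leq w_N~.
\end{equation}

\paragraph{The volume form.} On the open set where no $\Delta_k$ vanishes, the
Gram--Schmidt procedure gives $Q=LQ_0$. Here $L$ is an $F\times N$ lower triangular
matrix with unit diagonal, and $Q_0Q_0^T=\mathrm{diag}(\Delta_k/\Delta_{k-1})$. The
meson is $LQ_0Q_0^TL^T$, and every baryon is $B$ times a maximal minor of $L$.
Conversely, $L_{ij}$ is a $j\times j$ minor of $M$ divided by $\Delta_j$. The open set
is therefore $(\BC^*)^N\times\BC^{d-N}$, with coordinates
$\Delta_1,\ldots,\Delta_{N-1},B$ and $L_{ij}$ for $i>j$, and $v(L_{ij})=0$. As
$\Omega$ has no zeros there,
\begin{equation}\label{chart}
\Omega=f\;\frac{\ud\Delta_1}{\Delta_1}\wedge\cdots\wedge
\frac{\ud\Delta_{N-1}}{\Delta_{N-1}}\wedge\frac{\ud B}{B}\wedge
\bigwedge_{i>j}\ud L_{ij}~,
\end{equation}
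where $f$ is a constant times a Laurent monomial in the first $N$ coordinates. By
(V1), $v(\Omega)\geq v(f)$.

We find $f$ by comparing flavour weights. The entry $L_{ij}$ has weight $t_i/t_j$, so
the last factor in \eqref{chart} has weight
\begin{equation}\label{Lweight}
\prod_{l\leq N}t_l^{\,2l-1-F}\prod_{i>N}t_i^{\,N}~.
\end{equation}
The weight of $\Omega$ is a power of $t_1\cdots t_F$. If $F>N$ the power is $N$,
because $t_F$ does not occur in the weight of $f$. If $F=N$, then $\CM$ is the
hypersurface $B^2=\det M$ and $\Omega=B^{-1}\bigwedge_{i\leq j}\ud M^{ij}$, so the
power is again $N$. Thus $f$ has weight $x_l=N+F+1-2l$. We record this with a
parameter $\beta$, equal to $1$ here, so as to reuse the formulae later.

\begin{observation}\label{obsOmega}
The form $\Omega$ has degree $a=\beta NF$ in the quarks, and
\begin{equation}\label{omegabound}
v(\Omega)\geq\sum_{l=1}^Nw_l\kappa_l~,\qquad\kappa_l=\beta(N+F+1-2l)~.
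\end{equation}
\end{observation}

\paragraph{The average.} We take the dilatation $\xi=(d/a)\deg$, where $\deg$ counts
quarks. By Weyl's formula, $\dim S_x$ is a polynomial in $x$ whose leading part is
proportional to $\prod_{i<j}(x_i-x_j)\prod_ix_i^{F-N}$. The weights in
\eqref{charSO} are the points of a lattice lying in a cone. As $\epsilon\to0$ the
traces in \eqref{avdef} become Riemann sums, and
\begin{equation}\label{avgas}
\av{v}=\frac ad\sum_{l=1}^N w_l\,\E[x_l]~.
\end{equation}
Here $\E$ is the expectation for the density \eqref{rho} below, with
$(\beta,\delta)=(1,0)$.

\subsection{An Inequality for the Eigenvalue Gas}
Let $(\beta,\delta)$ be one of $(1,0)$, $(4,0)$, $(2,0)$, $(2,1)$, and let
$b=F-N\geq0$. Consider the probability density proportional to
\begin{equation}\label{rho}
\rho=\prod_{i<j}(x_i-x_j)^\beta\,\prod_{i=1}^N(x_i^2-c^2)^{\beta b/2}\,e^{-x_i}~,
\qquad x_1\geq\cdots\geq x_N\geq|c|~.
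\end{equation}
For $\delta=0$ we set $c=0$, which gives a Laguerre ensemble. For $\delta=1$, $c$ is
one more real integration variable. By homogeneity, $\sigma=\sum_ix_i$ is independent
of the ratios $x_i/\sigma$ and has a Gamma distribution with mean
\begin{equation}\label{dformula}
d=N+\delta+\tfrac12\beta N(N-1)+\beta bN~.
\end{equation}
In each application this is the dimension of $\CM$ (see Table \ref{tab}).

Fix $1\leq k<N$ and put $m=N-k$. Let $u$ be the mean of the $m$ smallest $x_j$, and
let $u+h$ be the mean of the $k$ largest. Then
\begin{equation}\label{sigma}
\sigma=Nu+kh~.
\end{equation}
We shall show that the mean gap $\gamma=\E[h]$ exceeds $d/F$.

\paragraph{Integration by parts.} The vector field
$Z=\sum_{j>k}x_j\partial_{x_j}+\delta\,c\,\partial_c$ is tangent to every wall of the
domain except $x_k=x_{k+1}$, and there $\rho$ vanishes. Hence
$\int\mathrm{div}(\rho Z)=0$, which reads
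\begin{equation}\label{virial}
m\,\E[u]=m+\delta+\tfrac12\beta m(m-1)+\beta bm
-\beta\sum_{i\leq k<j}\E\Big[\frac{x_j}{x_i-x_j}\Big]
-\beta b\sum_{i\leq k}\E\Big[\frac{c^2}{x_i^2-c^2}\Big]~.
\end{equation}
The last term is absent if $b=0$ or $\delta=0$. It is never positive, and we drop it.

\paragraph{Convexity.} For $x>y\geq0$ the function $y/(x-y)$ is convex in $x$ and
convex in $y$. Averaging first over $i$ and then over $j$, and using \eqref{sigma},
\begin{equation}
\frac1{km}\sum_{i\leq k<j}\frac{x_j}{x_i-x_j}\geq\frac uh
=\frac1N\Big(\frac\sigma h-k\Big)~.
\end{equation}
Since $\sigma$ and $h/\sigma$ are independent, $\E[h/\sigma]=\gamma/d$. Jensen's
inequality then gives $\E[\sigma/h]\geq d/\gamma$. Dividing \eqref{virial} by $m$, we
obtain
\begin{equation}
\frac{d-k\gamma}{N}\leq1+\frac\delta m+\frac{\beta(m-1)}2+\beta b
-\frac{\beta k}N\Big(\frac d\gamma-k\Big)~.
\end{equation}
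Substituting \eqref{dformula} on the left-hand side and rearranging,
\begin{equation}\label{selfcons}
\gamma\geq\beta\Big(\frac d\gamma+\frac N2-k\Big)-\frac\delta m~.
\end{equation}

Suppose that $\gamma\leq d/F$. Since $k\leq N-1$ and $m\geq1$, \eqref{selfcons} gives
$d/F\geq\beta(F-\frac N2+1)-\delta$. However, by \eqref{dformula},
\begin{multline}
F\Big[\beta\Big(F-\frac N2+1\Big)-\delta\Big]-d\\
=\beta(F-N)\Big(F-\frac N2\Big)
+\Big[(\beta-\delta)F+\Big(\frac\beta2-1\Big)N-\delta\Big]~.
\end{multline}
The first term on the right is non-negative. In our four cases the last bracket
equals $F-\frac N2$, $4F+N$, $2F$ and $F-1$, all positive because $F\geq N\geq2$. This
contradiction proves $\gamma>d/F$.

Now $\sum_{l>k}\kappa_l=\beta m(F-k)$ and $\sum_{l>k}\E[x_l]=m(d-k\gamma)/N$. Also
$\sum_l\kappa_l=a$ and $\sum_l\E[x_l]=d$. We have therefore proved:

\begin{observation}\label{gas}
Let $a=\beta NF$ and $y_l=\kappa_l-\frac ad\,\E[x_l]$. Then $\sum_{l=1}^Ny_l=0$, and
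for $1\leq k<N$,
\[
\sum_{l>k}y_l=\beta k(N-k)\Big(\frac{F\gamma}{d}-1\Big)>0~.
\]
\end{observation}

\subsection{The Metric}
Combining \eqref{futaki}, \eqref{omegabound} and \eqref{avgas}, and summing by parts,
\begin{equation}\label{final}
\Fut(v)\geq\sum_{l=1}^Nw_ly_l=\sum_{k=1}^{N-1}(w_{k+1}-w_k)\sum_{l>k}y_l~.
\end{equation}
By \eqref{mono} and Observation \ref{gas}, the right-hand side is non-negative, and it
vanishes only if all $w_l$ are equal. In that case $v$ is a multiple of $\deg$ and the
degeneration is a product by (V3). Theorem \ref{ytd} now gives:

\begin{theorem}\label{thmSO}
For all $N_c$ and $N_f$, the classical moduli space of $SO(N_c)$ SQCD has a Ricci-flat
cone metric whose dilatation is proportional to the quark number.
\end{theorem}

\paragraph{A check.} For $N=F=2$ the moduli space is the conifold, with $d=3$ and
$a=4$. The density $(x_1-x_2)e^{-x_1-x_2}$ gives $\E[x_2]=\frac12$ and $\gamma=2$, so
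$y_2=\frac13$. The valuation with $w=(0,1)$ is the order of vanishing along $B=0$,
which is the diagonal of the base $\mathbb{P}^1\times\mathbb{P}^1$. Its Futaki
invariant can be computed on the base, as the log discrepancy minus the expected
order of vanishing. This gives $1-\frac18\int_0^22(2-s)^2\,\ud s=\frac13$, in agreement
with \eqref{final}.

\section{$Sp(N_c)$ SQCD with $N_f$ flavours}\label{sp}

The quarks form a $2F\times2N$ matrix $Q$, and $H=GL(2F)$. The ring is generated by
the antisymmetric meson $M=QJQ^T$, where $J$ is the invariant symplectic form.

\subsection{The $N_f\leq N_c$ Theories}
The moduli space is the vector space of antisymmetric matrices \cite{HM}, and we take
the flat metric.

\subsection{The $N_f>N_c$ Theories}
The character expansion \cite{HM,Howe} contains once each $S_\lambda$ with at most
$2N$ rows and $\lambda_{2l-1}=\lambda_{2l}$. Put $x_l=\lambda_{2l-1}+\lambda_{2l}$. We
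verify the three ingredients of Section \ref{so} with $(\beta,\delta)=(4,0)$.

\paragraph{The possible degenerations.} The highest weight vectors are the monomials
in the leading Pfaffians $\Delta_k$ of order $2k$, for $1\leq k\leq N$. So again
$v=\sum_lw_lx_l$ and $v(\Delta_k)=2(w_1+\cdots+w_k)$. The Pfaffians of order $2k$ span
an irreducible module. Write $[\,\cdots]$ for the Pfaffian on the indices
$1,\ldots,2k-2$ together with those displayed. The classical identity (see
\cite{Knuth})
\begin{equation}
[\;]\,[pqrs]=[pq][rs]-[pr][qs]+[ps][qr]
\end{equation}
gives $v(\Delta_{k-1})+v(\Delta_{k+1})\geq2v(\Delta_k)$, which is \eqref{mono}.

\paragraph{The volume form.} Where no $\Delta_k$ vanishes, the symplectic
Gram--Schmidt procedure gives $Q=LQ_0$. Now $L$ is block lower triangular with
$2\times2$ identity blocks on the diagonal, and $Q_0JQ_0^T$ is block diagonal, its
blocks having Pfaffians $\Delta_k/\Delta_{k-1}$. A free entry in the $k$-th block
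column of $L$ is, up to sign, a Pfaffian of order $2k$ divided by $\Delta_k$, so it
has $v=0$. Thus \eqref{chart} holds with $\Delta_N$ in place of $B$ and the wedge
taken over the free entries of $L$. That wedge has weight
\begin{equation}
\prod_{l\leq N}(t_{2l-1}t_{2l})^{2(2l-1-F)}\prod_{i>2N}t_i^{\,2N}~.
\end{equation}
Since $F>N$, the form $\Omega$ has weight $(t_1\cdots t_{2F})^{2N}$, and $f$ has
$x_l=4(N+F+1-2l)$. This is Observation \ref{obsOmega} with $\beta=4$.

\paragraph{The average.} The leading part of $\dim S_\lambda$ is proportional to
$\prod_{i<j}(x_i-x_j)^4\prod_ix_i^{4(F-N)}$. Hence \eqref{avgas} holds with
$(\beta,\delta)=(4,0)$.

\medskip
\noindent Inequality \eqref{final} and the argument following it apply unchanged.

\begin{theorem}\label{thmSp}
For all $N_c$ and $N_f$, the classical moduli space of $Sp(N_c)$ SQCD has a Ricci-flat
cone metric whose dilatation is proportional to the quark number.
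\end{theorem}

\section{$SU(N_c)$ and $U(N_c)$ SQCD with $N_f$ flavours}\label{su}

The quarks and antiquarks are $F\times N$ matrices $Q$ and $\widetilde Q$, the meson is
$M=Q\widetilde Q^T$, and $H=GL(F)\times GL(F)$. The degree $\deg$ counts quarks plus
antiquarks. The moduli space is the vector space of mesons if $F<N$ for $SU(N)$, and
if $F\leq N$ for $U(N)$. We treat the remaining cases.

\paragraph{The $SU(N_c)$ theories.} Let $F\geq N\geq2$. The ring contains once each
$S_\lambda\otimes S_{\tilde\lambda}$ such that both diagrams have at most $N$ rows and
$c=\lambda_l-\tilde\lambda_l$ is independent of $l\leq N$ \cite{Gray,Howe}. Thus $c$ is
the baryon number. Put $x_l=\lambda_l+\tilde\lambda_l$. The highest weight vectors are
the monomials in the leading minors $\Delta_1,\ldots,\Delta_{N-1}$ of $M$ and the
leading baryon and antibaryon, with $B\widetilde B=\Delta_N$. Hence
$v=\sum_lw_lx_l+w_0c$, and the Desnanot--Jacobi identity gives \eqref{mono}.

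Gaussian elimination gives $Q=LQ_0$ and $\widetilde Q=\widetilde L\widetilde Q_0$, with
$L,\widetilde L$ lower triangular with unit diagonal and
$Q_0\widetilde Q_0^T=\mathrm{diag}(\Delta_k/\Delta_{k-1})$. The resulting chart has
$\BC^*$ coordinates $\Delta_1,\ldots,\Delta_{N-1},B,\widetilde B$ and affine coordinates
$L_{ij},\widetilde L_{ij}$. The latter are ratios of minors of $M$ of equal size, so
they have $v=0$. Each of $L$ and $\widetilde L$ contributes the weight \eqref{Lweight}
under its own flavour group.

The form $\Omega$ transforms as $\det^N$ under each $GL(F)$. For $F>N$ this follows as
before. For $F=N$ it follows from $\Omega=B^{-1}\ud B\wedge\bigwedge\ud M^{ij}$ on the
hypersurface $B\widetilde B=\det M$. So the monomial $f$ has $x_l=2(N+F+1-2l)$ and
$c=0$, which gives Observation \ref{obsOmega} with $\beta=2$.

Since $4\lambda_l\tilde\lambda_l=x_l^2-c^2$, Weyl's formula produces the density
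\eqref{rho} with $(\beta,\delta)=(2,1)$. It is even in $c$, so $w_0$ drops out of the
average and \eqref{avgas} holds. We obtain \eqref{final}. If $w_1=\cdots=w_N$, then $v$
is a combination of $\deg$ and the baryon number, and the degeneration is a product.

\paragraph{The $U(N_c)$ theories.} Let $F>N$. Only the representations with $c=0$
occur, and $\Delta_N$ replaces the pair $B,\widetilde B$ in the chart. The same steps
give \eqref{final} with $(\beta,\delta)=(2,0)$.

\begin{theorem}\label{thmSU}
For all $N_c$ and $N_f$, the classical moduli spaces of $SU(N_c)$ and $U(N_c)$ SQCD
have Ricci-flat cone metrics whose dilatation is proportional to $\deg$.
\end{theorem}

\section{Arbitrary Gauge Groups with Many Flavours}\label{general}

Let $G$ be a connected semisimple group, and let $V_1,\ldots,V_s$ be irreducible
representations of dimensions $n_\alpha$, with $n=\sum_\alpha n_\alpha$. We take
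$F_\alpha>n_\alpha$ flavours of $V_\alpha$, so that
\begin{equation}
\CV=\bigoplus_\alpha V_\alpha^{\oplus F_\alpha}~,\qquad R=\BC[\CV]^G~,\qquad
H=\prod_\alpha GL(F_\alpha)~,\qquad b_\alpha=F_\alpha-n_\alpha~.
\end{equation}
We replace $G$ by its image in $\prod_\alpha SL(V_\alpha)$. If this is trivial, $\CM$
is flat, so we assume $n\geq2$. We write $\deg_\alpha$ for the number of quarks of type
$\alpha$, and $\xi=\sum_\alpha\xi_\alpha\deg_\alpha$ with all $\xi_\alpha>0$.

The quarks of type $\alpha$ form an $n_\alpha\times F_\alpha$ matrix, with one column
for each flavour. Its maximal minors, the baryons, are gauge invariant and span an
irreducible $H$-module. Let $B_\alpha$ be the leading one. By the Cauchy formula,
\begin{equation}
R=\bigoplus_\lambda S_\lambda\otimes W_\lambda~,
\end{equation}
where $\lambda=(\lambda^1,\ldots,\lambda^s)$, the diagram $\lambda^\alpha$ has at most
$n_\alpha$ rows, and $W_\lambda\subset R$ is the space of highest weight vectors of
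weight $\lambda$. These vectors involve only the first $n_\alpha$ flavours of each type.
We have no formula for $\dim W_\lambda$. In its place we use the fact that
multiplication by a non-zero element of $W_\nu$ embeds $W_\lambda$ in
$W_{\lambda+\nu}$.

\subsection{The Volume Form}
Since $G$ is connected and has no non-trivial characters, $R$ is factorial. It is also
Cohen--Macaulay, and hence Gorenstein \cite{Murthy}. The form $\Omega$ has the
following standard description (cf.\ \cite{Knop}).

Let $\CV^\circ\subset\CV$ be the set where some baryon of each type is non-zero. There
$G$ acts freely with closed orbits, so $\CV^\circ$ is a principal bundle over an open
set $\CM^\circ\subset\CM$, and
\begin{equation}\label{dgen}
d=\sum_\alpha n_\alpha F_\alpha-\dim G\leq\sum_\alpha n_\alpha b_\alpha+n^2~.
\end{equation}
The complement of $\CV^\circ$ has codimension $1+\min b_\alpha\geq2$. The complement of
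$\CM^\circ$ contains no divisor either, since a divisor would be principal and would
pull back to a hypersurface in $\CV\setminus\CV^\circ$. Contract the flat volume form
of $\CV$ with the vector fields of a basis of the Lie algebra of $G$. The result is
invariant and horizontal, and descends to a form without zeros on $\CM^\circ$. This is
$\Omega$, and $\deg_\alpha\Omega=n_\alpha F_\alpha$.

Let $\CM'$ and $\Omega'$ belong to the theory with $n_\alpha+1$ flavours of each type.
Its chiral ring is a subring of $R$. For $j>n_\alpha+1$, let $B_{\alpha,ij}$ be the
baryon obtained from $B_\alpha$ by replacing flavour $i$ with flavour $j$. The linear
map from the $j$-th quark to $(B_{\alpha,ij})_{i\leq n_\alpha}$ is an adjugate matrix,
with determinant $B_\alpha^{n_\alpha-1}$. We make this change of variables in the flat
volume form. The gauge vector fields annihilate the baryons, so
\begin{equation}\label{factor}
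\Omega=\pm\,\Omega'\wedge\bigwedge_\alpha\;\bigwedge_{j>n_\alpha+1}
\Big(B_\alpha^{1-n_\alpha}\,\ud B_{\alpha,1j}\wedge\cdots\wedge
\ud B_{\alpha,n_\alpha j}\Big)~.
\end{equation}
By (V1) and (V2), each bracket has $v\geq v(B_\alpha)$.

Suppose that $v\geq0$ on $R$. Then $v$ has a centre on a resolution of $\CM'$. As
$\CM'$ has rational singularities, $\Omega'$ is regular on the resolution. Near the
centre it equals $\phi\,\ud z_1\wedge\ud z_2\wedge\cdots$ with $\phi$ and the $z_i$
regular, so $v(\Omega')\geq0$ by (V1). Hence
$v(\Omega)\geq\sum_\alpha(b_\alpha-1)v(B_\alpha)$.

We also need this for the {\bf shifts} $v+\sum_\alpha\eta_\alpha\deg_\alpha$ of $v$,
defined on homogeneous functions and forms. A rational shift is, up to a positive
factor, the order function of another degeneration. The latter is obtained by a base
change $\tau\mapsto\tau^k$ and a twist by a central one-parameter subgroup. A real
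shift that is non-negative on $R$ is a limit of rational ones with the same property,
obtained by increasing the $\eta_\alpha$. Therefore:

\begin{observation}\label{obsA}
If $v$ is a shift of the order function of a degeneration and $v\geq0$ on $R$, then
$v(\Omega)\geq\sum_\alpha(b_\alpha-1)\,v(B_\alpha)$.
\end{observation}

\subsection{The Baryons Vanish Fastest}
By a rational shift we can arrange that $v(B_\alpha)=0$ for every $\alpha$. Suppose that
some non-zero operator then has $v>0$. By (V2) we may take it to be a highest weight
vector $f$, of degrees $m_\alpha$. It is a function of a tuple $Q=(Q_\alpha)$ of square
matrices, formed by the first $n_\alpha$ flavours, and $B_\alpha=\det Q_\alpha$.

Let $P$ be the space of all polynomials of degrees $m_\alpha$ on such tuples. Tuples act
on $P$ from the right by $(\phi\cdot Q)(Y)=\phi(QY)$. In particular
$\mathcal S=\prod_\alpha SL(V_\alpha)$ acts, and its subgroup $G$ fixes $f$. Choose
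Hermitian forms on the $V_\alpha$ invariant under a maximal compact subgroup of $G$,
and give $P$ the induced form. The moment map $X\mapsto(f\cdot X,f)$ is then a
$G$-invariant linear functional on $\bigoplus_\alpha\mathfrak{sl}(V_\alpha)$. It
vanishes by Schur's lemma, because each $V_\alpha$ is irreducible.

By the Kempf--Ness theorem \cite{KN}, a vector with zero moment map has a closed orbit.
So there is an $\mathcal S$-invariant polynomial $\Phi$ on $P$, homogeneous of some
degree $e>0$, with $\Phi(f)\neq0$. Invariance and homogeneity give
\begin{equation}\label{KNeq}
\Phi(f\cdot Q)=\Phi(f)\prod_\alpha(\det Q_\alpha)^{e\,m_\alpha/n_\alpha}~.
\end{equation}
As functions of $Q$, the coordinates of $f\cdot Q\in P$ are linear combinations of the
flavour rotations $Q\mapsto f(QY)$ of $f$, with $Y$ invertible. They all have $v>0$, and
so does the left-hand side of \eqref{KNeq}. The right-hand side has $v=0$. This
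contradiction shows:

\begin{observation}\label{obsB}
If $v(B_\alpha)=0$ for all $\alpha$, then $v(f)\leq0$ for every non-zero $f\in R$.
\end{observation}

\subsection{Typical Young Diagrams and the Dilatation}
The average $\langle\,\cdot\,\rangle_\epsilon$ gives $\lambda$ a probability proportional
to $D(\lambda)\dim W_\lambda\,e^{-\epsilon\sum\xi_\alpha|\lambda^\alpha|}$, where
$D(\lambda)=\dim S_\lambda$. Adding a tuple of diagrams $\nu$ to $\lambda$ decreases no
factor in Weyl's dimension formula. Keeping only the factors with
$i\leq n_\alpha<j$,
\begin{equation}\label{weyl}
\frac{D(\lambda+\nu)}{D(\lambda)}\geq\prod_\alpha\prod_{i=1}^{n_\alpha}
\Big(1+\frac{\nu^\alpha_i}{\lambda^\alpha_i+F_\alpha}\Big)^{b_\alpha}~.
\end{equation}

For the moment let the $\xi_\alpha>0$ be arbitrary. Choose a sequence $\epsilon\to0$
along which the limits
$\ell_{\alpha i}=\lim\epsilon\,\xi_\alpha\langle\lambda^\alpha_i\rangle_\epsilon$ exist.
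This is possible because these quantities are non-negative and their sum tends to
$\av{\xi}=d$. Multiplication by $B_\alpha$ adds a column of height $n_\alpha$ to
$\lambda^\alpha$ and is injective. By \eqref{weyl} and Jensen's inequality,
\begin{equation}
e^{\epsilon\xi_\alpha n_\alpha}\geq
\Big\langle\prod_i\Big(1+\frac1{\lambda_i^\alpha+F_\alpha}\Big)^{b_\alpha}\Big\rangle_\epsilon
\geq1+\sum_i\frac{b_\alpha}{\langle\lambda^\alpha_i\rangle_\epsilon+F_\alpha}~.
\end{equation}
In the limit we find $\ell_{\alpha i}>0$ and
\begin{equation}\label{harm}
\sum_i\frac{b_\alpha}{\ell_{\alpha i}}\leq n_\alpha~,\qquad\text{whence}\qquad
\sum_i\ell_{\alpha i}\geq n_\alpha b_\alpha
\end{equation}
by the Cauchy--Schwarz inequality. In particular $\ell_{\alpha1}\geq b_\alpha$.
Expanding the squares and using \eqref{harm} and \eqref{dgen},
\begin{equation}\label{conc}
\sum_{\alpha,i}\frac{(\ell_{\alpha i}-b_\alpha)^2}{\ell_{\alpha i}}
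\leq d-\sum_\alpha n_\alpha b_\alpha\leq n^2~.
\end{equation}

We now fix $\xi$ by volume minimisation \cite{MSY}. By \eqref{avdef} and \eqref{harm},
$-\xi_\alpha\,\partial\log\vol/\partial\xi_\alpha\geq n_\alpha b_\alpha$ everywhere.
Hence $\vol$ tends to infinity at the boundary of the simplex of dilatations
$\sum_\alpha n_\alpha F_\alpha\xi_\alpha=d$, and attains a minimum inside it. There
$\av{\deg_\alpha}$ is proportional to $n_\alpha F_\alpha$, and $\av{\xi}=d$ fixes the
constant:
\begin{equation}\label{crit}
\av{\deg_\alpha}=n_\alpha F_\alpha=\deg_\alpha\Omega~.
\end{equation}
So \eqref{futaki} is unchanged by shifts. Moreover, by \eqref{harm} for the other types
and by \eqref{dgen},
$\xi_\alpha n_\alpha F_\alpha=\sum_i\ell_{\alpha i}\leq n_\alpha b_\alpha+n^2$. Together
with \eqref{conc} this gives:

\begin{observation}\label{obsC}
For the dilatation that minimises the volume, $\Fut$ is invariant under shifts, and
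\[
\xi_\alpha\leq1+\frac{n^2}{F_\alpha}~,\qquad
0\leq\frac{\ell_{\alpha1}-b_\alpha}{\ell_{\alpha1}}\leq\frac n{\sqrt{b_\alpha}}~.
\]
\end{observation}

\subsection{The Futaki Invariant}
Assume that $F_\alpha\geq(n+1)^6$ for all $\alpha$, and let $b=\min_\alpha b_\alpha$. Take
any degeneration and shift it so that $v(B_\alpha)=0$. If $v$ now vanishes on
$R\setminus\{0\}$, the degeneration is a product by (V3), and $\Fut(v)=0$ by
\eqref{crit}.

Otherwise $v$ takes a negative value, by Observation \ref{obsB}. The ring $R$ is
generated by finitely many irreducible submodules. Among their highest weight vectors
choose $f\in W_\nu$ so as to maximise
\begin{equation}
\mu=-\frac{v(f)}p~,\qquad\text{where}\quad p=\sum_\alpha\xi_\alpha|\nu^\alpha|~.
\end{equation}
The shift $v+\mu\xi$ is non-negative on the generators, hence on $R$. In particular
$\mu>0$. We bound both terms of \eqref{futaki} by multiples of $\mu$.

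\paragraph{The volume form.} Observation \ref{obsA} applied to $v+\mu\xi$, followed by
Observation \ref{obsC}, gives
\begin{equation}\label{loss}
v(\Omega)\geq-\mu\sum_\alpha n_\alpha(n_\alpha+1)\,\xi_\alpha
\geq-\mu\,n(n+1)\Big(1+\frac{n^2}{(n+1)^6}\Big)~.
\end{equation}

\paragraph{The average.} By Observation \ref{obsB}, every non-zero element of
$f^jW_{\lambda-j\nu}\subset W_\lambda$ has $v\leq-j\mu p$. A basis of $W_\lambda$ adapted
to $v$ therefore contains at least $\dim W_{\lambda-j\nu}$ vectors with $v\leq-j\mu p$,
and none with $v>0$. So the sum of $-v$ over this basis is at least
$\mu p\sum_{j\geq1}\dim W_{\lambda-j\nu}$. Summing over $\lambda$ and relabelling,
\begin{align}
-\epsilon\langle v\rangle_\epsilon
&\geq\mu\,\epsilon p\sum_{j\geq1}e^{-\epsilon jp}
\Big\langle\frac{D(\lambda+j\nu)}{D(\lambda)}\Big\rangle_\epsilon\nonumber\\
&\geq\mu\,\epsilon p\sum_{j\geq1}e^{-\epsilon jp}\prod_\alpha
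\Big(1+\frac{j|\nu^\alpha|}{\langle\lambda_1^\alpha\rangle_\epsilon+F_\alpha}\Big)^{b_\alpha}~.
\end{align}
The second line uses \eqref{weyl}, $\lambda^\alpha_i\leq\lambda^\alpha_1$, and Jensen's
inequality for the product, which is a log-convex function of the $\lambda_1^\alpha$.

The last expression is a Riemann sum in $y=\epsilon jp$. Put
$\theta_\alpha=\xi_\alpha|\nu^\alpha|/p$, so that $\theta_\alpha\geq0$ and
$\sum_\alpha\theta_\alpha=1$. Fatou's lemma gives
\begin{equation}
-\av{v}\geq\mu\int_0^\infty\prod_\alpha
\Big[e^{-\theta_\alpha y}\Big(1+\frac{\theta_\alpha y}{\ell_{\alpha1}}\Big)^{b_\alpha}\Big]\ud y~.
\end{equation}
By $\log(1+z)\geq z-z^2/2$ and Observation \ref{obsC}, the logarithm of the integrand is
at least $-ny/\sqrt b-y^2/(2b)$. Setting $y=\sqrt b\,z$,
\begin{equation}\label{gain}
-\av{v}\geq\mu\sqrt b\int_0^\infty e^{-nz}\Big(1-\frac{z^2}2\Big)\ud z
=\mu\sqrt b\;\frac{n^2-1}{n^3}~.
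\end{equation}

The gain \eqref{gain} grows with the number of flavours, while the loss \eqref{loss}
does not. Their sum is positive if
\begin{equation}
\sqrt b>\frac{n^4}{n-1}\Big(1+\frac{n^2}{(n+1)^6}\Big)~.
\end{equation}
For $n\geq2$ the right-hand side is less than $n^3+n^2+n+3$. On the other hand,
$b\geq(n+1)^6-n$ gives $\sqrt b\geq n^3+3n^2+3n$. So $\Fut(v)>0$, and Theorem \ref{ytd}
yields:

\begin{theorem}\label{thmGen}
Let $G$ be a connected semisimple group and $V_1,\ldots,V_s$ irreducible
representations of total dimension $n$. If $F_\alpha\geq(n+1)^6$ for every $\alpha$, then
$\big(\bigoplus_\alpha V_\alpha^{\oplus F_\alpha}\big)/\!/G$ has a Ricci-flat cone metric.
Its dilatation minimises the volume among the combinations of the quark numbers.
\end{theorem}

\noindent This covers exceptional groups, products of simple groups, spinor and adjoint
matter, and chiral matter. We do not expect the bound $(n+1)^6$ to be close to optimal.

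\section{Geometric Consequences and an Obstruction}\label{geom}

\subsection{Scaling Dimensions and Volumes}
Table \ref{tab} collects the data for the classical groups. In the Ricci-flat metric, an
operator of degree $k$ grows as $r^{kd/a}$. In the classical K\"ahler quotient metric it
grows as $r^k$. Since $d<a$, the two metrics are different.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
Gauge group & Range & $(\beta,\delta)$ & $d$ & $a$\\
\hline\hline
$SO(N)$ & $F\geq N$ & $(1,0)$ & $NF-\frac12N(N-1)$ & $NF$\\
$Sp(N)$ & $F>N$ & $(4,0)$ & $4NF-N(2N+1)$ & $4NF$\\
$SU(N)$ & $F\geq N$ & $(2,1)$ & $2NF-N^2+1$ & $2NF$\\
$U(N)$ & $F>N$ & $(2,0)$ & $2NF-N^2$ & $2NF$\\
\hline
\end{tabular}
\end{center}
\caption{{\sf The parameters of the eigenvalue gas, the dimension $d$ and the degree $a$
of the volume form. Outside the stated ranges the moduli space is a vector space.}}
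\label{tab}
\end{table}

The volume of the link, in units of that of the round $S^{2d-1}$, is $\vol(\xi)$
\cite{MSY}. In terms of the unrefined Hilbert series $g(t)$ it equals
$(a/d)^d\lim\epsilon^dg(e^{-\epsilon})$. For the two families of hypersurfaces whose
Hilbert series are given in \cite{HM}, we obtain
\begin{align}
SO(N),\ F=N:&\qquad\vol(\xi)=2\Big(\frac N{N+1}\Big)^{N(N+1)/2}~,\nonumber\\
Sp(N),\ F=N+1:&\qquad\vol(\xi)=(N+1)\Big(\frac{2N+2}{2N+3}\Big)^{N(2N+3)}~.
\end{align}
For $SO(2)$ this is the familiar value $16/27$ of the conifold.

\subsection{Determinantal Varieties Are K\"ahler--Einstein}
For $U(N)$ and $Sp(N)$ the chiral ring is generated by the mesons. The moduli space is
then the ordinary cone over the projective variety of $F\times F$ matrices of rank at
most $N$, or of antisymmetric $2F\times2F$ matrices of rank at most $2N$. The base is
K-polystable because the cone is, and the transverse metric is K\"ahler--Einstein.

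For $SO(N)$ with $F>N$, forgetting the baryons maps the base of the cone onto the variety
of symmetric matrices of rank at most $N$. This is a Galois cover of degree one or two.
Its branch locus and the orbifold locus of the base lie over matrices of rank less than
$N$, which have codimension $F-N+1\geq2$. K-polystability is preserved under Galois
covers that are unramified in codimension one, in both directions \cite{LZ}, and it
implies the existence of a K\"ahler--Einstein metric \cite{LXZ}. The symmetric matrices
of rank one form a projective space. Hence:

\begin{observation}\label{det}
The projective varieties of square matrices, of symmetric matrices, and of antisymmetric
matrices, with any upper bound on the rank, are K-polystable. They carry (in general
singular) K\"ahler--Einstein metrics.
\end{observation}

\noindent For antisymmetric matrices of odd size $2F>2N$, we note that Section \ref{sp}
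and Observation \ref{gas} remain valid, word for word, when $F$ is a half-integer.

\subsection{A Gorenstein Moduli Space That Is Obstructed}
Consider $G_2$ SQCD with four flavours of the seven-dimensional representation. Its
chiral ring \cite{Schwarz,GP} is generated by ten mesons $M^{ij}$, four cubic baryons
$B_i$ and one quartic baryon $C$. With suitable normalisations, the only relation is
\begin{equation}\label{g2}
C^2+B_iM^{ij}B_j=\det M~.
\end{equation}
This is an irreducible hypersurface with $d=14$ and
$\Omega=C^{-1}\,\ud^{10}M\wedge\ud^4B$. Its Hilbert series
$(1+t^4)/[(1-t^2)^{10}(1-t^3)^4]$ has a palindromic numerator, and it is Calabi--Yau in
the sense of \cite{HM,Gray}.

The flavour representations of $M$, $B$ and $C$ each occur once in $R$. Any scaling
symmetry that commutes with $GL(4)$ therefore acts on them by scalars. The relation
\eqref{g2} and the charge $14$ of $\Omega$ force their charges to be $1$, $\frac32$ and
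$2$.

Now put $M=\tau^2M'$ and $C=\tau C'$. This defines the family
\begin{equation}
C'^2+B_iM'^{ij}B_j=\tau^6\det M'~.
\end{equation}
Its central fibre is an irreducible hypersurface, singular only along $B=C'=0$, which has
codimension four. Blowing up this locus resolves it, with discrepancy $5-1-2=2$. So the
central fibre is normal and log terminal, and the family is a degeneration.

We have $v(\Omega)=10\cdot2-1=19$. On the central fibre, the charges $(\xi,v)$ of $M'$,
$B$, $C'$ and the relation are $(1,2)$, $(\frac32,0)$, $(2,1)$ and $(4,2)$. Hence
\begin{equation}
\vol_{\CM_0}(\xi+sv)=\frac{4+2s}{(1+2s)^{10}\,(3/2)^4\,(2+s)}~,
\end{equation}
and \eqref{avdef} gives $\av{v}=20$. Thus $\Fut(v)=-1$.

\begin{theorem}\label{thmG2}
The classical moduli space of $G_2$ SQCD with four flavours is Gorenstein, but it has no
Ricci-flat cone metric whose scaling symmetry commutes with the flavour group.
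\end{theorem}

\noindent The existence of the metrics in Sections \ref{so}--\ref{su} is therefore not a
formal consequence of the Gorenstein property, and Theorem \ref{thmGen} cannot hold
without a condition on the number of flavours.

\end{document}
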